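# A short proof of the multi-scale limit for rotating heat-conducting fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the Navier–Stokes–Fourier system with Coriolis, centrifugal and gravitational forces, for small Mach, Rossby and Froude numbers and ill-prepared data. Its convergence to an Oberbeck–Boussinesq system is the main theorem of the thesis of G. Sbaiz, where it is proved by compensated compactness. We give a shorter proof, which also covers the quasi-geostrophic regime. If fast oscillations persisted, a single well-chosen time frequency would produce a standing wave, and the infinite layer has none. The argument also gives strong local convergence of the velocity, and the fluid domains may expand at any rate.

**Keywords:** Navier–Stokes–Fourier system; Coriolis force; multi-scale limit; ill-prepared data; acoustic–Poincaré waves.

## 1. Introduction

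### 1.1. The physical problem

Large-scale currents in the atmosphere and the ocean are weakly compressible, rapidly rotating and stratified. These features are measured by the Mach, Rossby and Froude numbers. We take

$$Ma=\varepsilon^m,\qquad Ro=\varepsilon,\qquad Fr=\varepsilon^{m/2},\qquad m\ge1 .$$

The density $\varrho$, the velocity $u$ and the temperature $\vartheta$ then obey

$$
\begin{cases}
\partial_t\varrho+\operatorname{div}(\varrho u)=0,\\[2pt]
\partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\dfrac{e_3\times\varrho u}{\varepsilon}+\dfrac{\nabla p}{\varepsilon^{2m}}=\operatorname{div}\mathbb S+\dfrac{\varrho\nabla F}{\varepsilon^2}+\dfrac{\varrho\nabla G}{\varepsilon^m},\\[6pt]
\partial_t(\varrho s)+\operatorname{div}\big(\varrho su-\kappa(\vartheta)\nabla\log\vartheta\big)=\sigma
\end{cases}\tag{1.1}
$$

in bounded domains which invade the layer $\Omega=\mathbb R^2\times(0,1)$. The gravitational potential is $G=-x^3$, and the centrifugal potential is $F=|x^h|^2$ or $F=0$. Ill-prepared data generate fast waves of amplitude $O(1)$. The difficulty is to pass to the limit in the nonlinear terms despite them.

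### 1.2. Previous results

For barotropic fluids and $m=1$, Feireisl, Gallagher and Novotný [7] obtained the limit from the RAGE theorem. Fanelli [5] adapted that theorem to $\varepsilon$-dependent operators for capillary fluids, still with $Ma=Ro$. The centrifugal force was included in [6], where the anisotropic case requires $m>10$. Heat-conducting fluids were treated in [10, 11] by relative entropy, with $F=0$ and weaker gravity.

The limit of (1.1) is due to Del Santo, Fanelli, Sbaiz and Wróblewska-Kamińska [3]. It is Theorem 1 of Sbaiz's thesis [15] for $m>1$ and Theorem 2 for $m=1$, with full statements in Chapter 2 there. (The later chapters concern other systems and are not discussed here.) Their proof, the only one known to us, follows the compensated compactness method of [9, 13]. It lifts the measure $\sigma$ in time, localises and regularises the wave system, and carries out separate bilinear computations for the vertical mean and the oscillating part of the momentum. It also uses finite propagation speed, the Aubin–Lions theorem and the Div–Curl lemma.

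### 1.3. The approach

None of those steps is needed here. We show directly that the velocity converges strongly, so the nonlinear terms converge by Hölder's inequality.

Suppose that a local average of the wave keeps a fixed amount of $L^2$ mass at time frequencies tending to infinity. By the pigeonhole principle, at one such frequency this average controls the whole wave. After normalisation, that Fourier component converges to a non-zero solution of a constant-coefficient system whose symbol is injective almost everywhere. This is impossible. The frequency is selected by the solution, so the two time scales $\varepsilon$ and $\varepsilon^m$ are handled together.

The principle that absence of eigenfunctions forces local decay is not new. It underlies the use of the RAGE theorem in [5, 7]. The closest precedent is the argument of Métivier and Schochet [14] (see also [1, Section 8]), who use defect measures in time at one prescribed scale. Our contribution is the elementary, scale-free version in Proposition 4.2, together with Lemma 4.1. Time compactness through the Fourier transform is a classical device of J.-L. Lions [12]. The energy estimates and the choice of acoustic variable follow [8] and [3], and we prove what we need of them. Layers expanding at an arbitrary rate were recently considered in [2], for well-prepared data and without rotation.

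Section 2 contains the hypotheses and the theorems. Section 3 gives the uniform bounds and the constraints on the limit. Section 4 proves convergence.

### Notation and conventions

We write $x=(x^h,x^3)$, $\nabla_h^\perp=(-\partial_2,\partial_1)$, $\langle f\rangle=\int_0^1f\,dx^3$ and $\mathbb B_\ell=\{|x^h|<\ell\}\times(0,1)$. The Helmholtz projection on $\mathbb R^2$ is $\mathbb H_h$, and $L^p_TX=L^p(0,T;X)$. We set $\delta_j(m)=1$ if $m=j$ and $\delta_j(m)=0$ otherwise.

The parameter $\varepsilon$ runs along a sequence tending to $0$ and is always taken small enough. The notation $f\lesssim g$ means $f\le Cg$ with $C$ independent of $\varepsilon$.

We fix a reference temperature $\bar\vartheta>0$. A bar denotes evaluation at $(1,\bar\vartheta)$, so that $\bar p_\varrho=\partial_\varrho p(1,\bar\vartheta)$ and $\bar\kappa=\kappa(\bar\vartheta)$.

## 2. Setting of the problem and main results

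### 2.1. The primitive system

We assume throughout that

$$\text{either } m\ge2 \text{ and } F=|x^h|^2,\qquad\text{or } m\ge1\text{ and }F=0 .$$

System (1.1) is posed in smooth bounded domains $\Omega_\varepsilon$ with

$$\mathbb B_{L_\varepsilon}\subset\Omega_\varepsilon\subset\Omega,\qquad L_\varepsilon\to\infty,$$

under complete-slip and no-heat-flux boundary conditions. This includes the domains of [15], whose radius is of order $\varepsilon^{-m-\delta}$. The stress tensor is

$$\mathbb S(\vartheta,\nabla u)=\mu(\vartheta)\,\mathbb Du+\eta(\vartheta)\operatorname{div}u\,\mathrm{Id},\qquad \mathbb Du=\nabla u+{}^t\nabla u-\tfrac23\operatorname{div}u\,\mathrm{Id}.$$

### 2.2. Structural restrictions

The coefficients $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy

$$1+\vartheta\lesssim\mu\lesssim1+\vartheta,\qquad0\le\eta\lesssim1+\vartheta,\qquad1+\vartheta^3\lesssim\kappa\lesssim1+\vartheta^3 .$$

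With $y=\varrho\vartheta^{-3/2}$ and $a>0$, the pressure, internal energy and entropy are

$$p=\vartheta^{5/2}P(y)+\tfrac a3\vartheta^4,\qquad \varrho e=\tfrac32\vartheta^{5/2}P(y)+a\vartheta^4,\qquad \varrho s=\varrho S(y)+\tfrac{4a}3\vartheta^3 .$$

Here $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and

$$0<\frac{\frac53P-yP'}{y}\lesssim1,\qquad \lim_{y\to\infty}\frac{P(y)}{y^{5/3}}>0,\qquad S'=-\frac32\,\frac{\frac53P-yP'}{y^2}.$$

Thus $p,e,s$ are $C^2$ on $(0,\infty)^2$ and satisfy Gibbs' relation $\vartheta\,ds=de+p\,d(1/\varrho)$. Since $P/y^{5/3}$ decreases and $|S'|\lesssim1/y$, we have

$$
\begin{gathered}
\varrho^{5/3}+\vartheta^4\lesssim p\lesssim1+\varrho^{5/3}+\vartheta^4,\qquad 0\le\varrho e\le3p,\qquad 0<\partial_\varrho p\le\frac{5p}{3\varrho},\\
4a\vartheta^3\le\varrho\,\partial_\vartheta e\lesssim\varrho+\vartheta^3,\qquad \varrho|s|\lesssim\varrho\,(1+|\log\varrho|+|\log\vartheta|)+\vartheta^3 .
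\end{gathered}\tag{2.1}
$$

Gibbs' relation gives $\bar s_\varrho=-\bar p_\vartheta$ and $\bar e_\vartheta=\bar\vartheta\bar s_\vartheta>0$. We define

$$\alpha=\frac{\bar p_\vartheta}{\bar p_\varrho},\qquad c_p=\bar e_\vartheta+\alpha\bar\vartheta\bar p_\vartheta,\qquad \mathcal B=\frac{\bar p_\vartheta}{\bar s_\vartheta},\qquad \mathcal A=\bar p_\varrho-\mathcal B\bar s_\varrho=\bar p_\varrho+\frac{\bar p_\vartheta^{\,2}}{\bar s_\vartheta}>0 .$$

### 2.3. Equilibrium states

Put $\mathcal G_\varepsilon=G+\varepsilon^{m-2}F$ and $\mathcal G=\lim\mathcal G_\varepsilon=G+\delta_2(m)F$. The function

$$\Pi(\varrho)=\int_1^\varrho\frac{\partial_\varrho p(y,\bar\vartheta)}{y}\,dy$$

is an increasing diffeomorphism of $(0,\infty)$ onto $\mathbb R$. Indeed $P'(0)>0$, and $\Pi(\varrho)\ge(p(\varrho,\bar\vartheta)-\bar p)/\varrho$ for $\varrho\ge1$. The static density $\tilde\varrho_\varepsilon=\Pi^{-1}(\varepsilon^m\mathcal G_\varepsilon)$ satisfies

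$$\nabla p(\tilde\varrho_\varepsilon,\bar\vartheta)=\varepsilon^m\tilde\varrho_\varepsilon\nabla\mathcal G_\varepsilon,\qquad \tilde\varrho_\varepsilon\ge\tfrac12\quad\text{in }\Omega .\tag{2.2}$$

Let $\tilde r_\varepsilon=(\tilde\varrho_\varepsilon-1)/\varepsilon^m$. Then $\tilde r_\varepsilon\to\mathcal G/\bar p_\varrho$ uniformly on bounded sets.

We shall work on the slowly growing cylinders

$$K_\varepsilon=\mathbb B_{\ell_\varepsilon},\qquad\ell_\varepsilon=\min\{L_\varepsilon,\varepsilon^{-m/6}\}.$$

There $|\varepsilon^m\mathcal G_\varepsilon|\le2\varepsilon^{2m/3}$, so

$$\tfrac34\le\tilde\varrho_\varepsilon\le\tfrac54\quad\text{and}\quad|\tilde r_\varepsilon|\lesssim1+|x^h|^2\quad\text{on }K_\varepsilon,\qquad\varepsilon^m\int_{K_\varepsilon}\tilde r_\varepsilon^{\,2}\lesssim1 .\tag{2.3}$$

### 2.4. Initial data and finite energy weak solutions

The data are $\varrho_{0,\varepsilon}=\tilde\varrho_\varepsilon+\varepsilon^mr_{0,\varepsilon}$, $\vartheta_{0,\varepsilon}=\bar\vartheta+\varepsilon^m\Theta_{0,\varepsilon}$ and $u_{0,\varepsilon}$. With norms taken on $\Omega_\varepsilon$, we assume

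$$\|r_{0,\varepsilon}\|_{L^2\cap L^\infty}+\|\Theta_{0,\varepsilon}\|_{L^\infty}+\|\sqrt{\tilde\varrho_\varepsilon}\,\Theta_{0,\varepsilon}\|_{L^2}+\|\sqrt{\tilde\varrho_\varepsilon}\,u_{0,\varepsilon}\|_{L^2}\lesssim1 .\tag{2.4}$$

After extraction, $(r_{0,\varepsilon}+\tilde r_\varepsilon,\Theta_{0,\varepsilon},u_{0,\varepsilon})\rightharpoonup(R_0,\Theta_0,u_0)$ in every $L^2(\mathbb B_\ell)$. We put $\Upsilon_0=\bar s_\varrho R_0+\bar s_\vartheta\Theta_0$.

With $H=\varrho(e-\bar\vartheta s)$, the relative entropy is

$$\mathcal E(\varrho,\vartheta\,|\,r)=H(\varrho,\vartheta)-(\varrho-r)\,\partial_\varrho H(r,\bar\vartheta)-H(r,\bar\vartheta).$$

A balance law $\partial_tf+\operatorname{div}h=g$ with datum $f_0$ always means

$$-\iint(f\,\partial_t\varphi+h\cdot\nabla\varphi)=\iint g\,\varphi+\int f_0\,\varphi(0).$$

Test functions are smooth and compactly supported, and need not vanish at $t=0$ or on the boundary. In the momentum equation they are tangent to the boundary. This encodes the initial and boundary conditions.

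We consider global finite energy weak solutions $(\varrho_\varepsilon,u_\varepsilon,\vartheta_\varepsilon)$ as in [15]; see [8, Chapter 3] for their existence. Only the following properties are used.

* We have $\varrho_\varepsilon\ge0$ and $\vartheta_\varepsilon>0$ a.e. For all $T$, $\varrho_\varepsilon\in L^\infty_TL^{5/3}$, $\vartheta_\varepsilon\in L^\infty_TL^4$ and $u_\varepsilon,\vartheta_\varepsilon,\log\vartheta_\varepsilon\in L^2_TH^1$.
* System (1.1) holds with a measure
$$\sigma_\varepsilon\ge\varepsilon^{2m}\vartheta_\varepsilon^{-1}\,\mathbb S(\vartheta_\varepsilon,\nabla u_\varepsilon):\nabla u_\varepsilon+\kappa(\vartheta_\varepsilon)|\nabla\log\vartheta_\varepsilon|^2 .\tag{2.5}$$
* Set $D_\varepsilon=\varepsilon^{-2m}\mathcal E(\varrho_\varepsilon,\vartheta_\varepsilon\,|\,\tilde\varrho_\varepsilon)$, and define $D_{0,\varepsilon}$ likewise from the data. For a.e. $t>0$, the total dissipation balance holds:
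$$\int_{\Omega_\varepsilon}\Big(\tfrac12\varrho_\varepsilon|u_\varepsilon|^2+D_\varepsilon\Big)(t)+\frac{\bar\vartheta}{\varepsilon^{2m}}\,\sigma_\varepsilon\big([0,t]\times\overline{\Omega}_\varepsilon\big)\le\int_{\Omega_\varepsilon}\Big(\tfrac12\varrho_{0,\varepsilon}|u_{0,\varepsilon}|^2+D_{0,\varepsilon}\Big).\tag{2.6}$$

### 2.5. Main results

Set $R_\varepsilon=(\varrho_\varepsilon-1)/\varepsilon^m$ and $\Theta_\varepsilon=(\vartheta_\varepsilon-\bar\vartheta)/\varepsilon^m$. As in [15], limits are taken along a subsequence.

**Theorem 2.1.** *Under the hypotheses above, let $m\ge2$, or $m>1$ and $F=0$. Then, for all $T,\ell>0$,*

$$
\begin{aligned}
&\varrho_\varepsilon\to1,\quad R_\varepsilon\overset{*}{\rightharpoonup}R&&\text{in }L^\infty_TL^{5/3}(\mathbb B_\ell),\\
&\Theta_\varepsilon\rightharpoonup\Theta,\quad u_\varepsilon\rightharpoonup U&&\text{in }L^2_TH^1(\mathbb B_\ell),\\
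&u_\varepsilon\to U&&\text{strongly in }L^2_TL^5(\mathbb B_\ell),
\end{aligned}\tag{2.7}
$$

*where $U=(U^h(t,x^h),0)$ and $\operatorname{div}_hU^h=0$. For some distribution $\Gamma$, the limit is a weak solution of*

$$
\begin{cases}
\partial_tU^h+\operatorname{div}_h(U^h\otimes U^h)+\nabla_h\Gamma-\bar\mu\Delta_hU^h=\delta_2(m)\langle R\rangle\nabla_hF,\\
c_p\big(\partial_t\Theta+\operatorname{div}_h(\Theta U^h)\big)-\bar\kappa\Delta\Theta=\bar\vartheta\alpha\,U^h\cdot\nabla_h\mathcal G,\\
\bar p_\varrho R+\bar p_\vartheta\Theta=\mathcal G,
\end{cases}\tag{2.8}
$$

*with $\partial_3\Theta=0$ on $\partial\Omega$ and*

$$U^h|_{t=0}=\mathbb H_h\langle u_0^h\rangle,\qquad\Theta|_{t=0}=\frac{\bar\vartheta}{c_p}(\Upsilon_0+\alpha\mathcal G).$$

**Theorem 2.2.** *Let $m=1$ and $F=0$. Then (2.7) still holds. Define*

$$\Upsilon=\bar s_\varrho R+\bar s_\vartheta\Theta,\qquad q=\bar p_\varrho R+\bar p_\vartheta\Theta-G-\tfrac12 .$$

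*Then $q=q(t,x^h)=\bar p_\varrho\langle R\rangle+\bar p_\vartheta\langle\Theta\rangle$ and $U=(\nabla_h^\perp q,0)$. In the weak sense,*

$$
\begin{cases}
\partial_t\big(\mathcal A^{-1}q-\Delta_hq\big)-\nabla_h^\perp q\cdot\nabla_h\Delta_hq+\bar\mu\Delta_h^2q=\mathcal A^{-1}\langle X\rangle,\\
c_p\big(\partial_t\Upsilon+\nabla_h^\perp q\cdot\nabla_h\Upsilon\big)-\bar\kappa\Delta\Upsilon=\bar\kappa\alpha\Delta_hq,
\end{cases}\tag{2.9}
$$

*where*

$$\langle X\rangle=\mathcal B\Big(\frac{\bar\kappa}{c_p}\Delta_h\big(\langle\Upsilon\rangle+\alpha q\big)-\nabla_h^\perp q\cdot\nabla_h\langle\Upsilon\rangle\Big).$$

*The boundary condition is $\partial_3(\Upsilon+\alpha G)=0$, and*

$$\Upsilon|_{t=0}=\Upsilon_0,\qquad\big(\mathcal A^{-1}q-\Delta_hq\big)|_{t=0}=\langle R_0\rangle+\frac{\mathcal B}{\mathcal A}\langle\Upsilon_0\rangle-\operatorname{curl}_h\langle u_0^h\rangle .$$

**Remark 2.3.** The strong convergence of $u_\varepsilon$ and the arbitrary growth of $L_\varepsilon$ go beyond [15]. The last equation of (2.8) is stated there only for the gradients.

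**Remark 2.4.** Theorem 2.2 corrects two slips in the printed statement of [15]. There the transport term in $X$ has coefficient $\mathcal B/c_p$ instead of $\mathcal B$, and the initial condition has $1/(2\mathcal A)$ instead of $\mathcal B\langle\Upsilon_0\rangle/\mathcal A$. Both arise in the final rewriting of identity (4.8) below, which [15] also derives. The static solution, for which $R=G/\bar p_\varrho$, $\Theta=0$ and $q=-1/2$, confirms the initial condition given here.

## 3. Analysis of the singular perturbation

### 3.1. Uniform bounds

Gibbs' relation gives $\partial_\varrho^2H(\varrho,\bar\vartheta)=\partial_\varrho p(\varrho,\bar\vartheta)/\varrho$ and $\partial_\vartheta H=(1-\bar\vartheta/\vartheta)\varrho\,\partial_\vartheta e$. Hence

$$\mathcal E(\varrho,\vartheta\,|\,r)=\int_r^\varrho\frac{\varrho-y}{y}\,\partial_\varrho p(y,\bar\vartheta)\,dy+\int_{\bar\vartheta}^{\vartheta}\frac{\theta-\bar\vartheta}{\theta}\,\varrho\,\partial_\vartheta e(\varrho,\theta)\,d\theta,\tag{3.1}$$

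and both terms are non-negative.

By (2.1), $\partial_\varrho p(y,\bar\vartheta)/y$ is bounded for $y\ge1/4$. So (3.1) yields $D_{0,\varepsilon}\lesssim r_{0,\varepsilon}^2+\tilde\varrho_\varepsilon\Theta_{0,\varepsilon}^2$, and (2.4) bounds the right side of (2.6). Put $\Lambda_\varepsilon=\varepsilon^{-m}\log(\vartheta_\varepsilon/\bar\vartheta)$. Using (2.5), we obtain for every $T$

$$
\begin{gathered}
\big\|\varrho_\varepsilon|u_\varepsilon|^2+D_\varepsilon\big\|_{L^\infty_TL^1(\Omega_\varepsilon)}\lesssim1,\qquad\sigma_\varepsilon\big([0,T]\times\overline\Omega_\varepsilon\big)\lesssim\varepsilon^{2m},\\
\int_0^T\!\!\int_{\Omega_\varepsilon}\Big(|\mathbb Du_\varepsilon|^2+\kappa(\vartheta_\varepsilon)|\nabla\Lambda_\varepsilon|^2\Big)\lesssim1 .
\end{gathered}\tag{3.2}
$$

Following [8], call a point $(t,x)$ *essential* if $(\varrho_\varepsilon,\vartheta_\varepsilon)\in\mathcal O=[\frac12,2]\times[\bar\vartheta/2,2\bar\vartheta]$, and *residual* otherwise. Define

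$$r_\varepsilon=R_\varepsilon-\tilde r_\varepsilon,\qquad\Upsilon_\varepsilon=\varrho_\varepsilon\frac{s(\varrho_\varepsilon,\vartheta_\varepsilon)-\bar s}{\varepsilon^m},\qquad\pi_\varepsilon=\frac{p(\varrho_\varepsilon,\vartheta_\varepsilon)-p(\tilde\varrho_\varepsilon,\bar\vartheta)}{\varepsilon^m}.$$

**Lemma 3.1.** *The following pointwise bounds hold for $x\in K_\varepsilon$:*

$$
\begin{aligned}
r_\varepsilon^2+\Theta_\varepsilon^2&\lesssim D_\varepsilon&&\text{at essential points},\\
1+\varrho_\varepsilon^{5/3}+\vartheta_\varepsilon^4+\varrho_\varepsilon|s(\varrho_\varepsilon,\vartheta_\varepsilon)|&\lesssim\varepsilon^{2m}D_\varepsilon&&\text{at residual points}.
\end{aligned}\tag{3.3}
$$

*Moreover, if $f$ is a linear combination of $\varrho$, $p$ and $\varrho s$, then*

$$|\pi_\varepsilon|\lesssim\sqrt{D_\varepsilon}+\varepsilon^mD_\varepsilon,\qquad\Big|\frac{f(\varrho_\varepsilon,\vartheta_\varepsilon)-\bar f}{\varepsilon^m}-\bar f_\varrho R_\varepsilon-\bar f_\vartheta\Theta_\varepsilon\Big|\lesssim\varepsilon^m\big(D_\varepsilon+\tilde r_\varepsilon^{\,2}\big).\tag{3.4}$$

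*Proof.* Use (3.1) with $r=\tilde\varrho_\varepsilon\in[\frac34,\frac54]$. Its second term is at least $4a\int_{\bar\vartheta}^\vartheta(\theta-\bar\vartheta)\theta^2\,d\theta$. On $\mathcal O$, this integral and the first term of (3.1) control $(\vartheta-\bar\vartheta)^2$ and $(\varrho-r)^2$ respectively. This is the first line of (3.3).

Both expressions increase as $\vartheta$ and $\varrho$ move away from $\bar\vartheta$ and $r$, so $\mathcal E\gtrsim1$ outside $\mathcal O$. For $\varrho\ge2r$, the first term is at least $p(\varrho/2,\bar\vartheta)-p(r,\bar\vartheta)$. Hence $\mathcal E\gtrsim1+\varrho^{5/3}+\vartheta^4$ outside $\mathcal O$. Finally,

$$\bar\vartheta\varrho|s|\le\varrho e+|H|\lesssim p+\mathcal E+1+\varrho ,$$

which completes (3.3).

At essential points, (3.4) follows from Taylor's formula and (3.3). At residual points, each term on the left sides is $O(\varepsilon^mD_\varepsilon)$, by (2.1) and (3.3). ∎

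We use the generalised Poincaré and Korn inequalities [8, Chapter 10]. For every measurable $E\subset\mathbb B_\ell$ with $|E|\ge|\mathbb B_\ell|/2$, and all scalar $g$ and vector $v$ in $H^1(\mathbb B_\ell)$,

$$\|g\|_{H^1}\le C_\ell\big(\|\nabla g\|_{L^2}+\|g\|_{L^1(E)}\big),\qquad\|v\|_{H^1}\le C_\ell\big(\|\mathbb Dv\|_{L^2}+\|v\|_{L^1(E)}\big).\tag{3.5}$$

**Lemma 3.2.** *On each fixed cylinder $(0,T)\times\mathbb B_\ell$:*

1. *$R_\varepsilon$ is bounded in $L^\infty_TL^{5/3}$, and $\vartheta_\varepsilon\to\bar\vartheta$ in $L^\infty_TL^4$;*
2. *$u_\varepsilon$, $\Theta_\varepsilon$ and $\Lambda_\varepsilon$ are bounded in $L^2_TH^1$, hence in $L^2_TL^6$;*
3. *$\Upsilon_\varepsilon$ is bounded in $L^2_TL^{5/4}$;*
4. *$\mathbb S(\vartheta_\varepsilon,\nabla u_\varepsilon)-\mathbb S(\bar\vartheta,\nabla u_\varepsilon)$ and $\kappa(\vartheta_\varepsilon)\nabla\Lambda_\varepsilon-(\bar\kappa/\bar\vartheta)\nabla\Theta_\varepsilon$ tend to $0$ in $L^1_TL^1$.*

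*Proof.* (1) By (3.3), $|r_\varepsilon|^{5/3}\lesssim1+D_\varepsilon$ and $|\vartheta_\varepsilon-\bar\vartheta|^4\lesssim\varepsilon^{2m}D_\varepsilon$.

(2) At a.e. time the residual set has measure $O(\varepsilon^{2m})$, so (3.5) applies with $E$ the essential set. There $|u_\varepsilon|^2+\Theta_\varepsilon^2+\Lambda_\varepsilon^2\lesssim\varrho_\varepsilon|u_\varepsilon|^2+D_\varepsilon$. The derivative terms are controlled by (3.2), because $\nabla\Theta_\varepsilon=\vartheta_\varepsilon\nabla\Lambda_\varepsilon$ and $1+\vartheta^2\lesssim\kappa$.

(3) At essential points, $|\Upsilon_\varepsilon|\lesssim|R_\varepsilon|+|\Theta_\varepsilon|$. At residual points, (2.1) gives

$$|\Upsilon_\varepsilon|\lesssim\varepsilon^{-m}\big(1+\varrho_\varepsilon^{4/3}+\vartheta_\varepsilon^3\big)+\varrho_\varepsilon|\Lambda_\varepsilon| .$$

The first term, raised to the power $5/4$, is $O(D_\varepsilon)$. The second is bounded in $L^2_TL^{5/4}$, since $\frac35+\frac16<\frac45$.

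(4) Let $b$ be continuous on $[0,\infty)$, with $b(\bar\vartheta)=0$ and $|b|\lesssim1+\vartheta^2$. For every $\delta>0$ we have $|b|\le\delta+C_\delta|\vartheta-\bar\vartheta|^2$, so $b(\vartheta_\varepsilon)\to0$ in $L^2_TL^2$ by (1). For the stress, take $b=\mu-\bar\mu$ and $b=\eta-\bar\eta$. The second difference equals $b(\vartheta_\varepsilon)\sqrt{\kappa(\vartheta_\varepsilon)}\,\nabla\Lambda_\varepsilon$ with $b=(\kappa-\bar\kappa\vartheta/\bar\vartheta)/\sqrt\kappa$, and (3.2) concludes. ∎

### 3.2. Constraints on the limit dynamics

Lemma 3.2 and a diagonal extraction give the first two lines of (2.7). Put $V_\varepsilon=\varrho_\varepsilon u_\varepsilon$. By Lemma 3.2 and (3.4), on each cylinder,

$$
\begin{aligned}
&V_\varepsilon-u_\varepsilon\to0&&\text{in }L^2_TL^1,\\
&\Upsilon_\varepsilon\rightharpoonup\Upsilon:=\bar s_\varrho R+\bar s_\vartheta\Theta&&\text{in }L^2_TL^{5/4},\\
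&\pi_\varepsilon\to Z:=\bar p_\varrho R+\bar p_\vartheta\Theta-\mathcal G&&\text{in }\mathcal D'.
\end{aligned}\tag{3.6}
$$

The initial values of $R_\varepsilon$, $\Upsilon_\varepsilon$, $V_\varepsilon$ converge weakly in $L^2(\mathbb B_\ell)$ to $R_0$, $\Upsilon_0$, $u_0$, by (2.4) and Taylor's formula.

Write $\mathbb S_\varepsilon=\mathbb S(\vartheta_\varepsilon,\nabla u_\varepsilon)$. In view of (2.2), system (1.1) becomes

$$\partial_tR_\varepsilon+\varepsilon^{-m}\operatorname{div}V_\varepsilon=0,\tag{3.7}$$

$$\partial_tV_\varepsilon+\varepsilon^{-1}e_3\times V_\varepsilon+\varepsilon^{-m}\nabla\pi_\varepsilon=\operatorname{div}\big(\mathbb S_\varepsilon-\varrho_\varepsilon u_\varepsilon\otimes u_\varepsilon\big)+r_\varepsilon\nabla\mathcal G_\varepsilon,\tag{3.8}$$

$$\partial_t\Upsilon_\varepsilon=\operatorname{div}\big(\kappa(\vartheta_\varepsilon)\nabla\Lambda_\varepsilon-\Upsilon_\varepsilon u_\varepsilon\big)+\varepsilon^{-m}\sigma_\varepsilon .\tag{3.9}$$

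On each cylinder, the fluxes on the right sides and the force $r_\varepsilon\nabla\mathcal G_\varepsilon$ are bounded in $L^1_TL^1$. The measure $\varepsilon^{-m}\sigma_\varepsilon$ has mass $O(\varepsilon^m)$.

**Proposition 3.3.** *We have $U=(U^h(t,x^h),0)$ and $\operatorname{div}_hU^h=0$. If $m>1$, then $Z=0$. If $m=1$, then $Z=Z(t,x^h)$ and $U^h=\nabla_h^\perp Z$.*

*Proof.* Multiply (3.7) by $\varepsilon^m$ and pass to the limit. This gives $\operatorname{div}U=0$, and $U^3=0$ on $\partial\Omega$. Next multiply (3.8) by $\varepsilon$, take the curl, and use

$$\operatorname{curl}(e_3\times v)=e_3\operatorname{div}v-\partial_3v .\tag{3.10}$$

In the limit $\partial_3U=0$, which proves the first claim.

Multiplying (3.8) by $\varepsilon^m$ gives $\nabla Z+\delta_1(m)\,e_3\times U=0$. This settles the case $m=1$. If $m>1$, then $Z=Z(t)$. By (3.2) and (3.4), $\int_0^T\int_{\mathbb B_\ell}|Z|\le CT|\mathbb B_\ell|^{1/2}$ with $C$ independent of $\ell$. Letting $\ell\to\infty$ gives $Z=0$. ∎

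## 4. Convergence

### 4.1. Analysis of the acoustic–Poincaré waves

This subsection is purely linear. Let $\tilde\Omega=\mathbb R^2\times(\mathbb R/2\mathbb Z)$ and $\mathcal H=H^{-2}(\tilde\Omega;\mathbb C^4)$. We write $(w\,|\,\Phi)$ for the action of $w$ on a test function $\Phi\in C_c^\infty(\tilde\Omega;\mathbb C^4)$. For $\lambda\in\mathbb R$, a scalar $z$ and a vector field $v$, set

$$\mathcal L_\lambda(z,v)=\big(\operatorname{div}v,\ \nabla z+\lambda\,e_3\times v\big).$$

The first statement excludes standing waves, whatever their frequency.

**Lemma 4.1.** *Let $(\gamma_n)$ and $(\lambda_n)$ be real sequences, with $(\lambda_n)$ bounded. If $(w_n)$ is bounded in $\mathcal H$ and*

$$iw_n+\gamma_n\mathcal L_{\lambda_n}w_n\to0\quad\text{in }\mathcal D'(\tilde\Omega),\tag{4.1}$$

*then $w_n\rightharpoonup0$ in $\mathcal H$.*

*Proof.* Write $w_n=(z_n,v_n)$ and $\beta_n=\lambda_n\gamma_n$. It suffices to show that every weak limit point $w=(z,v)$ vanishes. After extraction, $w_n\rightharpoonup w$, $\lambda_n\to\lambda$, and $\gamma_n\to\gamma$, $\beta_n\to\beta$ in $[-\infty,\infty]$.

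The Fourier transform of $w\in\mathcal H$ is a *function* of $(\xi,k)\in\mathbb R^2\times\pi\mathbb Z$. Hence a component of $w$ vanishes as soon as it is annihilated by a symbol which is non-zero almost everywhere.

*Case 1: $\gamma$ is finite.* Then $(i+\gamma\mathcal L_\lambda)w=0$. The symbol of this system has determinant

$$(1-\lambda^2\gamma^2)(1-\gamma^2k^2)-\gamma^2|\xi|^2 .$$

For each $k$ this is non-zero for a.e. $\xi$; it equals $1$ when $\gamma=0$. So $w=0$.

Suppose now that $\gamma$ is infinite. Dividing (4.1) by $\gamma_n$ gives

$$\operatorname{div}v=0,\qquad\nabla z=-\lambda\,e_3\times v .\tag{4.2}$$

It is therefore enough to show that $v=0$. Take the curl of the vector equation in (4.1) and subtract $\lambda_ne_3$ times the scalar equation. By (3.10),

$$i\big(\operatorname{curl}v_n-\lambda_nz_ne_3\big)-\beta_n\partial_3v_n\to0\quad\text{in }\mathcal D'.\tag{4.3}$$

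*Case 2: $\gamma$ is infinite and $\beta$ is finite.* Then $\lambda=0$ and $i\operatorname{curl}v=\beta\partial_3v$. Applying this twice and using $\operatorname{div}v=0$, we get $\Delta v=\beta^2\partial_3^2v$. Since $|\xi|^2+(1-\beta^2)k^2\ne0$ a.e., $v=0$.

*Case 3: $\gamma$ and $\beta$ are infinite.* Dividing (4.3) by $\beta_n$ gives $\partial_3v=0$, and $\partial_3z=0$ by (4.2). Averaging (4.3) in $x^3$ removes its last term, so $\operatorname{curl}v=\lambda ze_3$. Taking the curl and using (4.2),

$$-\Delta v=\lambda\nabla z\times e_3=-\lambda^2(v^h,0).$$

Thus $(\lambda^2-\Delta)v^h=0$ and $\Delta v^3=0$, and again $v=0$. ∎

We now turn this into compactness in time. Write $\widehat W(\tau)=\int_{\mathbb R}e^{-i\tau t}W(t)\,dt$.

**Proposition 4.2.** *Let $(c_n)$ and $(\lambda_n)$ be real sequences, with $(\lambda_n)$ bounded. Let $(W_n)$ be bounded in $L^2(\mathbb R;\mathcal H)$ and supported in a fixed bounded time interval. Assume that, for every test function $\Phi$,*

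$$\limsup_{n\to\infty}\ \sup_{\tau\in\mathbb R}\ \Big|\big((i\tau+c_n\mathcal L_{\lambda_n})\widehat W_n(\tau)\,\big|\,\Phi\big)\Big|<\infty .\tag{4.4}$$

*Then, for every test function $\Phi_0$, the sequence $f_n(t)=(W_n(t)\,|\,\Phi_0)$ is relatively compact in $L^2(\mathbb R)$.*

*Proof.* After extraction, $f_n\rightharpoonup f$ in $L^2$. Since the supports are uniformly bounded, $\hat f_n\to\hat f$ pointwise and boundedly, hence in $L^2(-N,N)$ for every $N$.

Suppose the convergence is not strong. Then, along a subsequence, there are $\delta>0$ and $N_n\to\infty$ with

$$\int_{|\tau|>N_n}|\hat f_n(\tau)|^2\,d\tau\ge\delta .$$

On the other hand, Plancherel's theorem gives a constant $M$ such that

$$\int_{|\tau|>N_n}\Big(\|\widehat W_n(\tau)\|_{\mathcal H}^2+\frac{N_n}{\tau^2}\Big)d\tau\le M .$$

Comparing the two integrals, we find $\tau_n$ with $|\tau_n|>N_n$ and

$$\|\widehat W_n(\tau_n)\|_{\mathcal H}^2+\frac{N_n}{\tau_n^2}\le\frac{2M}{\delta}\,|\hat f_n(\tau_n)|^2 .\tag{4.5}$$

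In particular $\hat f_n(\tau_n)\ne0$. Set $w_n=\widehat W_n(\tau_n)/\hat f_n(\tau_n)$. By (4.5), $(w_n)$ is bounded in $\mathcal H$ and $|\tau_n\hat f_n(\tau_n)|\to\infty$. Taking $\tau=\tau_n$ in (4.4) and dividing by $\tau_n\hat f_n(\tau_n)$, we obtain (4.1) with $\gamma_n=c_n/\tau_n$.

Lemma 4.1 now gives $w_n\rightharpoonup0$. This contradicts $(w_n\,|\,\Phi_0)=1$. ∎

Hypothesis (4.4) allows sources which are merely measures in time. This is why neither the entropy production nor the ill-prepared data need special treatment below.

### 4.2. Strong convergence of the velocity

**Proposition 4.3.** *For all $T,\ell>0$, $u_\varepsilon\to U$ strongly in $L^2_TL^5(\mathbb B_\ell)$.*

*Proof.* **Step 1: the wave system.** Define

$$Z_\varepsilon=\mathcal AR_\varepsilon+\mathcal B\Upsilon_\varepsilon-\frac{p(\tilde\varrho_\varepsilon,\bar\vartheta)-\bar p}{\varepsilon^m},\qquad Y_\varepsilon=\big(Z_\varepsilon/\sqrt{\mathcal A},\,V_\varepsilon\big).$$

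The function $f=p-\mathcal A\varrho-\mathcal B\varrho(s-\bar s)$ has zero gradient at $(1,\bar\vartheta)$. So (3.4) gives

$$|\pi_\varepsilon-Z_\varepsilon|\lesssim\varepsilon^m\big(D_\varepsilon+\tilde r_\varepsilon^{\,2}\big)\quad\text{on }K_\varepsilon .\tag{4.6}$$

Add $\mathcal A$ times (3.7) to $\mathcal B$ times (3.9). In (3.8), replace $\pi_\varepsilon$ by $Z_\varepsilon$ and add $\varepsilon^{-m}\nabla(Z_\varepsilon-\pi_\varepsilon)$ to the right side. The result is

$$\partial_tY_\varepsilon+c_\varepsilon\mathcal L_{\lambda_\varepsilon}Y_\varepsilon=h^0_\varepsilon+\sum_{j=1}^3\partial_jh^j_\varepsilon,\qquad c_\varepsilon=\frac{\sqrt{\mathcal A}}{\varepsilon^m},\quad\lambda_\varepsilon=\frac{\varepsilon^{m-1}}{\sqrt{\mathcal A}} .\tag{4.7}$$

The sequence $\lambda_\varepsilon$ is bounded because $m\ge1$. By (4.6) and the bounds stated after (3.9), all the $h^j_\varepsilon$ are bounded as measures on every compact subset of $[0,\infty)\times\overline\Omega$. The data $Y_{0,\varepsilon}$ are bounded in every $L^1(\mathbb B_\ell)$.

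By Lemma 3.1 and (4.6), on $K_\varepsilon$ we have

$$|Y_\varepsilon|\lesssim\Big(\sqrt{D_\varepsilon}+\sqrt{\varrho_\varepsilon}\,|u_\varepsilon|\Big)+\Big(D_\varepsilon+\varrho_\varepsilon|u_\varepsilon|^2+\varepsilon^m\tilde r_\varepsilon^{\,2}\Big).$$

Here we used $|V_\varepsilon|\le\varrho_\varepsilon+\varrho_\varepsilon|u_\varepsilon|^2$ at residual points. By (2.3) and (3.2), $\mathbf 1_{K_\varepsilon}Y_\varepsilon$ is therefore bounded in $L^\infty_{T+1}(L^2+L^1)(\Omega)$.

**Step 2: compactness in time.** We use the standard reflection [4]

$$(\mathcal S\Phi)(x)=\operatorname{diag}(1,1,1,-1)\,\Phi(x^h,-x^3),$$

which commutes with $\mathcal L_\lambda$. Fix $\chi\in C_c^\infty([0,T+1))$ with $\chi=1$ on $[0,T]$. Let $W_\varepsilon$ be the $\mathcal S$-invariant extension of $\chi\mathbf 1_{K_\varepsilon}Y_\varepsilon$ to $\tilde\Omega$, set equal to $0$ for $t<0$. In dimension three $L^1+L^2\subset H^{-2}$, so $W_\varepsilon$ is bounded in $L^2(\mathbb R;\mathcal H)$.

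Given a test function $\Phi$ on $\tilde\Omega$, put $\Psi=\Phi+\mathcal S\Phi$. Its last component vanishes at $x^3=0$ and $x^3=1$. For small $\varepsilon$ it is supported in $\{|x^h|<\ell_\varepsilon\}$, so the truncation to $K_\varepsilon$ is not seen. We may thus test (4.7) with $\chi(t)e^{-i\tau t}\Psi(x)$. Since $\mathcal L_\lambda$ is skew-symmetric, we get

$$\big((i\tau+c_\varepsilon\mathcal L_{\lambda_\varepsilon})\widehat W_\varepsilon(\tau)\,\big|\,\Phi\big)=\int_\Omega Y_{0,\varepsilon}\cdot\Psi+\iint e^{-i\tau t}\Big(\chi'\,Y_\varepsilon\cdot\Psi+\chi\,h^0_\varepsilon\cdot\Psi-\chi\sum_{j=1}^3h^j_\varepsilon\cdot\partial_j\Psi\Big).$$

The right side is bounded independently of $\tau$ and $\varepsilon$, which is (4.4).

Apply Proposition 4.2 with $\Phi_0=(0,\varphi)$, where $\varphi\in C_c^\infty(\mathbb B_\ell;\mathbb R^3)$. It shows that $\int V_\varepsilon\cdot\varphi\,dx$ is relatively compact in $L^2(0,T)$. By (3.6) and the weak convergence of $u_\varepsilon$,

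$$\int_{\mathbb B_\ell}(u_\varepsilon-U)\cdot\varphi\,dx\to0\quad\text{strongly in }L^2(0,T).$$

**Step 3: compactness in space.** Take an orthonormal basis $(\varphi_j)$ of $L^2(\mathbb B_\ell;\mathbb R^3)$ made of such test functions. The embedding $H^1(\mathbb B_\ell)\subset L^2(\mathbb B_\ell)$ is compact. So for every $\delta>0$ there is $J$ such that

$$\|v\|_{L^2}^2\le\sum_{j\le J}\Big|\int v\cdot\varphi_j\Big|^2+\delta\|v\|_{H^1}^2\qquad\text{for all }v\in H^1(\mathbb B_\ell;\mathbb R^3).$$

Take $v=u_\varepsilon-U$ and integrate in time. Letting $\varepsilon\to0$ and then $\delta\to0$ gives convergence in $L^2_TL^2$. Interpolation with the $L^2_TL^6$ bound finishes the proof. ∎

### 4.3. The limit dynamics

We have now proved (2.7). Together with (3.6) and Hölder's inequality, it gives, on each cylinder,

$$\varrho_\varepsilon u_\varepsilon\otimes u_\varepsilon\to U\otimes U\quad\text{and}\quad\Upsilon_\varepsilon u_\varepsilon\rightharpoonup\Upsilon U\qquad\text{in }L^1_TL^1 .$$

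The diffusive fluxes converge by Lemma 3.2(4).

Test (3.8) with $(\psi,0)$, where $\psi=\nabla_h^\perp\phi$ and $\phi\in C_c^\infty([0,\infty)\times\mathbb R^2)$. The pressure term vanishes. By (3.7), the Coriolis term equals

$$\frac1\varepsilon\iint V_\varepsilon^h\cdot\nabla_h\phi=-\varepsilon^{m-1}\Big(\iint R_\varepsilon\,\partial_t\phi+\int R_\varepsilon|_{t=0}\,\phi(0)\Big).$$

The force $r_\varepsilon\nabla\mathcal G_\varepsilon$ converges weakly to $R\nabla\mathcal G-\nabla(\mathcal G^2)/(2\bar p_\varrho)$, and the last gradient does not contribute. With space integrals over $\mathbb R^2$, we obtain

$$
\begin{aligned}
&\iint\Big(-U^h\cdot\partial_t\psi-U^h\otimes U^h:\nabla_h\psi+\bar\mu\nabla_hU^h:\nabla_h\psi-\delta_2(m)\langle R\rangle\nabla_hF\cdot\psi\Big)\\
&\qquad=\int\langle u_0^h\rangle\cdot\psi(0)+\delta_1(m)\Big(\iint\langle R\rangle\,\partial_t\phi+\int\langle R_0\rangle\,\phi(0)\Big).
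\end{aligned}\tag{4.8}
$$

The limit of (3.9), for test functions in $C_c^\infty([0,\infty)\times\overline\Omega)$, is

$$\partial_t\Upsilon+\operatorname{div}\Big(\Upsilon U-\frac{\bar\kappa}{\bar\vartheta}\nabla\Theta\Big)=0,\qquad\Upsilon|_{t=0}=\Upsilon_0 .\tag{4.9}$$

Finally, the definitions of $\Upsilon$ and $Z$ give the algebraic identities

$$\frac{c_p}{\bar\vartheta}\,\Theta=\Upsilon+\alpha(\mathcal G+Z),\qquad\mathcal AR+\mathcal B\Upsilon=\mathcal G+Z .\tag{4.10}$$

**Proof of Theorem 2.1.** Here $\delta_1(m)=0$. Every smooth, compactly supported, solenoidal field on $\mathbb R^2$ has a compactly supported stream function. So (4.8) is the weak form of the first equation in (2.8), with datum $\mathbb H_h\langle u_0^h\rangle$. The pressure $\Gamma$ is given by de Rham's theorem.

By Proposition 3.3, $Z=0$, which is the third equation. Then (4.10) reads $\bar\vartheta\Upsilon=c_p\Theta-\bar\vartheta\alpha\mathcal G$. Substituting this in (4.9) gives the second equation, with the stated initial and boundary conditions. ∎

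**Proof of Theorem 2.2.** Here $\mathcal G=G$, $\langle G\rangle=-\frac12$ and $q=Z-\frac12$. Proposition 3.3 gives the assertions on $q$ and $U$.

Use the first identity of (4.10) to eliminate $\Theta$ from (4.9). This gives the second equation of (2.9), with its initial and boundary conditions. Testing it with functions independent of $x^3$ yields

$$\mathcal B\,\partial_t\langle\Upsilon\rangle=\langle X\rangle,\qquad\langle\Upsilon\rangle|_{t=0}=\langle\Upsilon_0\rangle .\tag{4.11}$$

Since $\operatorname{curl}_hU^h=\Delta_hq$, identity (4.8) is the weak form of

$$\partial_t\big(\langle R\rangle-\Delta_hq\big)-\nabla_h^\perp q\cdot\nabla_h\Delta_hq+\bar\mu\Delta_h^2q=0,$$

with datum $\langle R_0\rangle-\operatorname{curl}_h\langle u_0^h\rangle$. Add $\mathcal A^{-1}$ times (4.11). By (4.10), $\mathcal A\langle R\rangle+\mathcal B\langle\Upsilon\rangle=q$, so the sum is the first equation of (2.9) with the stated datum. ∎
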